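\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\ha}{\widehat a}
\newcommand{\Wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Large scale behaviour of 3D phase coexistence models\\ via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
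\maketitle

\begin{abstract}
Hairer and Xu showed that, near a pitchfork bifurcation, three dimensional phase coexistence models rescale to the dynamical $\Phi^4_3$ model, to $\Phi^3_3$, or to an Ornstein--Uhlenbeck process. We give a short proof of their theorem which works with continuous functions and the supremum norm. Once the coupling constant is made complex, the Schwarz lemma controls the solution map at every scale in terms of its first two Taylor coefficients, and these are bounded by a second moment computation. The limiting processes are constructed along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the equation
\begin{equation}\label{e:micro}
\partial_t u=\Delta u-\eps V_\theta'(u)+\widehat\xi
\end{equation}
on a three dimensional torus of side $1/\delta$, where $\eps$ and $\delta$ are small and $V_\theta$ is a potential depending on a parameter. The noise $\widehat\xi$ is space-time white noise convolved with a fixed smooth, compactly supported function $\chi$ of integral $1$. Given a shift $h$, we look at
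\[
u_\delta(t,x)=\delta^{-1/2}\big(u(t/\delta^2,x/\delta)-h\big).
\]
This process lives on the unit torus $\T^3$. It is driven by $\xi_\delta=\chi_\delta*\xi$, where $\chi_\delta(t,x)=\delta^{-5}\chi(t/\delta^2,x/\delta)$, and as in \cite[Sec.~4.1]{HX} we use the same white noise $\xi$ for every $\delta$. Hairer and Xu \cite{HX} found the limits of $u_\delta$ near a bifurcation by means of regularity structures. Our purpose is to give an elementary proof of their result.

Three kinds of limits occur. The first is the Ornstein--Uhlenbeck (O.U.) process $\partial_t\Phi=\Delta\Phi-c\Phi+\xi$ with mass $c$, called stable if $c>0$ and unstable if $c<0$. To describe the other two, let $\Psi$ be the stationary solution to $\partial_t\Psi=\Delta\Psi+\widehat\xi$ on $\R^{1+3}$, and let $C_0$ be its variance. The $\Phi^3_3(a)$ and $\Phi^4_3(a)$ families, indexed by $\mu\in\R$, are the limits as $\delta\to0$ of the solutions to
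\begin{align}
\partial_t\Phi&=\Delta\Phi-a(\Phi^2-C_0/\delta)+\mu+\xi_\delta,\label{e:phi3}\\
\partial_t\Phi&=\Delta\Phi-a\Phi^3+\big(3aC_0/\delta-18a^2c_2|\log\delta|+\mu\big)\Phi+\xi_\delta,\label{e:phi4}
\end{align}
where $c_2>0$ is the universal constant of Lemma~\ref{l:constants}. The existence of these limits will be part of what we prove.

Write $\|\cdot\|$ for the supremum norm and $P_t=e^{t(\Delta-1)}$. For $\eta<0$, we equip the H\"older--Besov space $\cC^\eta(\T^3)$ with the equivalent norm $\|\phi\|_\eta=\sup_{0<t\le1}t^{-\eta/2}\|P_t\phi\|$. The initial data are continuous functions, possibly random, and we always assume that
\begin{equation}\label{e:data}
\|u_\delta(0)-\phi_0\|_\eta+\delta^{-\eta}\|u_\delta(0)\|\to0\quad\text{in probability}
\end{equation}
for some $\phi_0\in\cC^\eta$. This is implied by the assumption made in \cite{HX}. If $\Phi$ is a $\cC^\eta$-valued process defined up to its explosion time, we say that $u_\delta$ \emph{converges to} $\Phi$ if, for all $T,L>0$,
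\begin{equation}\label{e:conv}
\sup_{t\le T_L}\|u_\delta(t)-\Phi(t)\|_\eta\to0\quad\text{in probability},\qquad
T_L=T\wedge\inf\{t:\|\Phi(t)\|_\eta\ge L\}.
\end{equation}
The supremum is infinite if $u_\delta$ explodes by time $T_L$. This implies convergence in the sense of \cite[Sec.~5.1]{HX}. When $\Phi$ does not explode, it is convergence in probability in $\cC([0,T],\cC^\eta)$ for every $T$.

\subsection{Weakly nonlinear regime}

Let $V_\theta'$ be a polynomial of degree at most $m$, with coefficients smooth in $\theta$. Define the averaged potential $\langle V_\theta\rangle(x)=\E V_\theta(x+\Psi(0))$ and write $\langle V_\theta\rangle'(x)=\sum_{j}\ha_j(\theta)x^j$. With $\ha_j$ and $\ha_j'$ denoting values and derivatives at $\theta=0$, we assume the pitchfork conditions
\begin{equation}\label{e:pitchfork}
\ha_0=\ha_0'=\ha_1=\ha_2=0,\qquad \ha_1'<0,\qquad \ha_3>0.
\end{equation}
Let $p_t$ be the heat kernel on $\R^3$, let $\cG_1$ be the covariance of $\Psi$, and set
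\[
C_\ell=\int_0^\infty\!\!\int_{\R^3}p_t(x)\,\cG_1(t,x)^\ell\,dx\,dt\quad(\ell\ge3),\qquad
A=\sum_{\ell=3}^{m-1}(\ell+1)!\,C_\ell\,\ha_\ell\,\ha_{\ell+1}.
\]
Note that $A=0$ for even potentials. The following is the main result of \cite{HX} (Theorems~1.4, 5.1 and~5.2 there).

\begin{thm}\label{t:main}
Assume \eqref{e:pitchfork}, and assume \eqref{e:data} for some $\eta\in(-\frac{m+1}{2m},-\frac12)$. All limits below start from $\phi_0$.
\begin{enumerate}
\item Let $A=0$, $\delta=\eps$, $h=0$ and
\[
\theta=\frac{18\,\ha_3^2c_2}{\ha_1'}\,\eps|\log\eps|+\lambda\eps+o(\eps).
\]
Then, for every $T>0$, $u_\delta$ converges in probability in $\cC([0,T],\cC^\eta)$ to the member $\mu=\mu_0+|\ha_1'|\lambda$ of the $\Phi^4_3(\ha_3)$ family, where $\mu_0$ does not depend on $\lambda$.

\item Let $A\ne0$ and $\theta=\rho\eps^\beta$ with $\rho,\beta>0$. Set $\gamma=\beta\wedge\frac23$, $\delta=\eps^{(1+\gamma)/2}$ and
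\[
Q(y)=\ha_3y^3+\mathbf 1_{\beta\le2/3}\,\ha_1'\rho\,y-\mathbf 1_{\beta\ge2/3}\,A .
\]
For every simple real root $y_0$ of $Q$ there is a shift $h=\eps^{\gamma/2}(y_0+o(1))$ for which $u_\delta$ converges to the O.U.\ process with mass $Q'(y_0)$. More explicitly, with $\rho^*=3(\ha_3A^2/4)^{1/3}/|\ha_1'|$:
\begin{itemize}
\item if $\beta<\frac23$, there are three limits, with masses $2|\ha_1'|\rho$, $-|\ha_1'|\rho$ and $2|\ha_1'|\rho$;
\item if $\beta>\frac23$, there is one, with mass $3(\ha_3A^2)^{1/3}$;
\item if $\beta=\frac23$, there are two stable limits and an unstable one for $\rho>\rho^*$, and one stable limit for $\rho\le\rho^*$.
\end{itemize}

\item Let $A\neq0$, $y_*=(A/2\ha_3)^{1/3}$ and $\theta=\rho^*\eps^{2/3}+\lambda\eps^{8/9}$. For $\delta=\eps^{8/9}$ and $h=-y_*\eps^{1/3}$, the process $u_\delta$ converges to the member $\mu=\ha_1'y_*\lambda$ of the $\Phi^3_3(-3\ha_3y_*)$ family.
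\end{enumerate}
\end{thm}

As in \cite{HX}, shifts are counted by the roots of $Q$. Changing $h$ by $o(\delta^{1/2})$ never affects the limit.

\subsection{Weak noise regime}

The second model treated in \cite{HX} is
\[
\partial_tu=\Delta u-V_\theta'(u)+\eps^{1/2}\widehat\xi,\qquad
u_\delta(t,x)=(\eps\delta)^{-1/2}\big(u(t/\delta^2,x/\delta)-h\big),
\]
where $\theta\mapsto V_\theta$ is smooth with values in $\cC^8$. Let $a_j(\theta)$ be the Taylor coefficients of $V_\theta'$ at the origin, and assume that they satisfy \eqref{e:pitchfork}. Set
\[
B=a_4+\frac{3a_0''a_3^2}{2a_1'^2}-\frac{a_2'a_3}{a_1'},\qquad
\theta_1=\frac{3a_3C_0}{|a_1'|},\qquad
\theta_2=\frac3{|a_1'|}\Big(\frac{9a_3B^2C_0^4}4\Big)^{1/3},\qquad
\theta_3=\frac{4\theta_2^2}{3\theta_1}.
\]
The same argument yields the following, which corresponds to Theorems~1.7, 5.8 and~5.9 of \cite{HX}.

\begin{thm}\label{t:noise}
Assume \eqref{e:data} for some $\eta\in(-\frac7{13},-\frac12)$, and let $\theta=\theta_1\eps+\vartheta$ with $\vartheta\to0$.
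\begin{enumerate}
\item Let $B=0$, $\delta=\eps$ and $\vartheta=(18a_3^2c_2/a_1')\,\eps^2|\log\eps|+\lambda\eps^2$. There is $h_1$ such that, for $h=h_1\eps$, $u_\delta$ converges in probability in $\cC([0,T],\cC^\eta)$ to the member $\mu_0+|a_1'|\lambda$ of the $\Phi^4_3(a_3)$ family with a constant force added to \eqref{e:phi4}. The force is independent of $\lambda$ and vanishes if $V_\theta$ is even.
\item Let $B\neq0$, $\vartheta\eps^{-4/3}\to\varsigma\in[-\infty,\infty]$ and $\delta=|\vartheta|^{1/2}\vee\eps^{2/3}$. If $\varsigma>\theta_2$, there are three shifts, giving two stable O.U.\ limits and an unstable one. If $\varsigma\le\theta_2$, there is a shift giving a stable O.U.\ limit.
\item Let $B\ne0$ and $\vartheta=\theta_2\eps^{4/3}+\theta_3\eps^{5/3}+\omega$ with $\omega=o(\eps^{4/3})$. If $\omega\eps^{-16/9}\to+\infty$, two further shifts give a stable and an unstable O.U.\ limit at $\delta=\eps^{1/3}\omega^{1/4}$. If $\omega\eps^{-16/9}$ converges, a further shift gives a $\Phi^3_3$ limit at $\delta=\eps^{7/9}$.
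\end{enumerate}
In the last two parts, $\delta$ may be multiplied by any factor having a positive limit.
\end{thm}

\begin{rmk}
In \cite[Thm.~5.8]{HX} it is stated that a term of order $\eps^2$ in $h$ removes the constant force. Such a term moves $u_\delta$ by only $O(\eps)$ and cannot change the limit, so we keep the force in the statement. It equals $-15C_0^3$ for $V_\theta'(u)=-\theta u+u^3+u^6$.
\end{rmk}

\subsection{Remarks on the proof and structure of the article}

On a time interval of length $\tau$, the field has size about $\tau^{-1/4}$ and the effective coupling is about $\tau^{1/2}$. We multiply the nonlinearity by a complex number $\zeta$, and claim that its effect on the solution map is at most of order $\tau^{-1/4}$ on a disc $|\zeta|\lesssim\tau^{-1/2}$. When $N$ consecutive maps are composed, the triangle inequality misses the claim for length $N\tau$ by a factor $N^{5/4}$. However, the disc shrinks by $N^{-1/2}$, so that the Schwarz lemma gains $N^{-3/2}$ on all terms of order three and higher in $\zeta$. Since $\frac32>\frac54$, only the first two Taylor coefficients have to be estimated by hand.

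The proof in \cite{HX} builds on the theory of \cite{Hai14}, including the convergence of the $\Phi^4_3$ model established there, and on the weighted spaces and graph bounds of \cite{HQ}. Regularity structures were also used for non-Gaussian noise in \cite{SX}. Paracontrolled proofs were given in \cite{FG} for non-polynomial potentials, in \cite{ZZ} on the whole space and in \cite{EX} for general smoothing mechanisms. A very general result was obtained in \cite{Duch} from the Polchinski flow equation, and \cite{CK,GaT} treat stronger quintic terms and long-range correlations. For the cubic equation, \cite{JP} reduces the analysis to a classical PDE, taking the convergence of the paracontrolled stochastic terms as an input. Several of these works cover models that we do not. On the other hand, our proof involves no expansion of the solution around base points, no paraproducts or commutators, and no fixed point problem beyond the classical one at fixed $\delta$.

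The closest argument is Kupiainen's construction of $\Phi^4_3$ \cite{Kup}. From it we take the induction on scales with a large scale ratio, in which two orders of perturbation theory are computed and the remainder contracts. There, each step solves a fixed point equation for an effective force, while here it is a composition of solution maps. Composing short time expansions is Davie's approach to rough equations \cite{Dav}; see also \cite{Bai,BL,GuT}. Bounding higher orders through analyticity is a standard device of the rigorous renormalisation group \cite{GK}, and an expansion in the coupling constant is also central to \cite{Duch}. We subtract the linear solution as in \cite{DPD}, represent products of heat flows by a branching Brownian motion as in \cite{McK}, and use the counterterms of \cite{HX}. As far as we know, the combination presented here is new.

Besides basic facts on Wiener chaos \cite{Nua} and the regularity of the stochastic heat equation, we quote one result: for $a>0$, almost surely the $\Phi^4_3(a)$ process on $\T^3$ does not explode, whatever its initial condition \cite{MW}. As in \cite{HX}, this serves only to remove the stopping time from \eqref{e:conv}.

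Section~\ref{s:maps} states a general convergence theorem and introduces the complex solution maps. Section~\ref{s:det} contains the deterministic part of its proof and Section~\ref{s:prob} the probabilistic part. In Section~\ref{s:limits} we deduce Theorems~\ref{t:main} and~\ref{t:noise} by matching coefficients.

\section{Construction of the solution maps}\label{s:maps}

\subsection{The renormalised equation}

Let $X$ be the stationary solution to $\partial_tX=(\Delta-1)X+\xi$ on $\R\times\T^3$, and let $X_\delta=\chi_\delta*X$. Almost surely $X\in\cC(\R,\cC^\eta)$ for every $\eta<-\frac12$ (see for example \cite[Sec.~9]{Hai14}). Hence, almost surely, for all $\eta<-\frac12$ and $T>0$,
\begin{equation}\label{e:X}
X_\delta\to X\ \text{ in }\cC([0,T],\cC^\eta),\qquad \sup_{t\le T}\|X_\delta(t)\|=O(\delta^{\eta}).
\end{equation}
The covariance of $X$ is $G(t,x)=\frac12\sum_{k\in\Z^3}\int_{|t|}^\infty e^{-s}p_s(x+k)\,ds$. If $d(x)$ is the distance from $x$ to $\Z^3$, then $G\lesssim(|t|^{1/2}+d(x))^{-1}$, so the covariance $G_\delta$ of $X_\delta$ satisfies
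\begin{equation}\label{e:G}
|G_\delta(t,x)|\lesssim\big(\delta+|t|^{1/2}+d(x)\big)^{-1}.
\end{equation}
For $\delta'\le\delta$, the covariance between $X_\delta$ and $X_{\delta'}$ obeys the same bound, and it tends to $G$ away from the singularities as $\delta\to0$.

Let $H_n(\cdot\,;C)$ be the monic Hermite polynomials with variance $C$. Given real numbers $\lambda_0^\delta,\dots,\lambda_m^\delta$, we set $f_n=\delta^{(n-3)_+/2}\lambda^\delta_n$ (and $f_n=0$ for $n>m$) and
\[
F(u)=\sum_{n=0}^mf_nH_n(u;G_\delta(0)),\qquad \bar F(u)=k_0+k_1u .
\]
Here, with $J_\ell=\int_0^\infty\!\int_{\R^3}e^{-t}p_t(x)G_\delta(t,x)^\ell\,dx\,dt$,
\begin{equation}\label{e:counter}
k_0=\sum_{\ell\ge2}(\ell+1)!\,f_\ell f_{\ell+1}J_\ell,\qquad
k_1=\sum_{\ell\ge2}\big((\ell+1)(\ell+1)!\,f_{\ell+1}^2+(\ell+2)!\,f_\ell f_{\ell+2}\big)J_\ell .
\end{equation}
By \eqref{e:G}, $|J_2|\lesssim1+|\log\delta|$ and $|J_\ell|\lesssim\delta^{2-\ell}$ for $\ell\ge3$. For bounded $\lambda_n^\delta$ this gives $|k_0|\lesssim\delta^{-1/2}$ and $|k_1|\lesssim1+|\log\delta|$. We consider mild solutions to
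\begin{equation}\label{e:general}
\partial_tu_\delta=\Delta u_\delta-F(u_\delta)-\bar F(u_\delta)+e_\delta+\xi_\delta .
\end{equation}
The extra force $e_\delta$ is needed only for Theorem~\ref{t:noise}.

\begin{thm}\label{t:general}
Let $m\ge3$, $\eta\in(-\frac{m+1}{2m},-\frac12)$ and $0<\kappa<\frac1{12}\wedge\frac{m+1+2m\eta}4$. Assume \eqref{e:data}, that $\lambda_n^\delta\to\lambda_n$ for each $n$, and that $e_\delta$ is a measurable random function with $|e_\delta|\le\delta^{1/2-6\kappa}$. Then $u_\delta$ converges to a process $\Phi$ which is determined by $\xi$, $\phi_0$ and $\lambda_0,\dots,\lambda_3$. Moreover, $\delta^{-\eta}\sup_{t\le T_L}\|u_\delta(t)\|$ is bounded in probability as $\delta\to0$.
\end{thm}

\subsection{Complex coupling constant}

Since $\lambda_1^\delta$ does not enter \eqref{e:counter}, we may replace it by $\lambda_1^\delta-1$ and $\Delta$ by $\Delta-1$. We do so until the end of Section~\ref{s:prob}. Then $v=u_\delta-X_\delta$ solves the case $\zeta=1$ of
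\begin{equation}\label{e:zeta}
\partial_tv=(\Delta-1)v-\zeta F(X_\delta+v)-\zeta^2\bar F(X_\delta+v)+\zeta^3e_\delta .
\end{equation}
Let $I=[s,t]$ have length $\tau$. For $\zeta\in\mathbf C$ and $\phi\in\cC(\T^3,\mathbf C)$, solve \eqref{e:zeta} with $v(s)=\phi$ and set
\[
Z_I(\zeta,\phi)=v(t)-P_\tau\phi .
\]
By Picard iteration, the set of $(\zeta,\phi)$ for which the solution exists on $I$ is open, and $Z_I$ is holomorphic there. We have $Z_I=\zeta Z_I^1(\phi)+\zeta^2Z_I^2(\phi)+O(\zeta^3)$ where, writing $U(r)=X_\delta(r)+P_{r-s}\phi$,
\begin{equation}\label{e:coeff}
\begin{split}
Z_I^1(\phi)&=-\int_s^tP_{t-r}F(U(r))\,dr,\\
Z_I^2(\phi)&=\int_s^tP_{t-r}\Big[F'(U(r))\int_s^rP_{r-r'}F(U(r'))\,dr'-\bar F(U(r))\Big]dr .
\end{split}
\end{equation}
These are polynomials in $\phi$ of degree at most $m$ and $2m-1$. We measure them in the norm
\[
[Z]_\tau=\sup\{\|Z(\phi)\|:\|\phi\|\le\tau^{-1/4}\}.
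\]
If $Z$ has degree at most $n$ and $M\ge1$, the maximum principle applied to $w\mapsto w^nZ(\phi/w)$ shows that
\begin{equation}\label{e:bernstein}
\|Z(\phi)\|\le M^n[Z]_\tau\qquad\text{for }\|\phi\|\le M\tau^{-1/4}.
\end{equation}

\section{Induction on scales}\label{s:det}

Fix an integer $N$ with $N^{1/4-3\kappa}\ge8$, and an integer $T\geq 1$. We call an interval \emph{adic} if it is of the form $[k\tau,(k+1)\tau]\subset[0,T]$, where $k$ is an integer and $\tau\le1$ is a power of $N$. Let $\tau_\delta$ be the smallest such length with $\tau_\delta\ge\delta^2$. In this section we fix a sequence $\delta\to0$ and a realisation of the noise for which \eqref{e:X} and the following hold.

\begin{assumption}\label{a:det}
There is $K\ge1$ such that $[Z_I^1]_\tau\le K\tau^{1/4-\kappa}$ and $[Z_I^2]_\tau\le K\tau^{3/4-\kappa}$ for every $\delta$ and every adic $I$ of length $\tau\ge\tau_\delta$. For each fixed adic $I$, both $Z_I^1$ and $Z_I^2$ converge in $[\,\cdot\,]_\tau$.
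\end{assumption}

\subsection{Bounds on the solution maps}

Given $M\ge1$, we set
\[
R_\tau=M\tau^{-1/4},\qquad q_\tau=KM^{m-1}\tau^{1/2-\kappa},\qquad \varrho=\frac1{12N},
\]
and $\cB_\tau=\{(\zeta,\phi):|\zeta|\le\varrho/q_\tau,\ \|\phi\|\le R_\tau\}$. By \eqref{e:bernstein},
\begin{equation}\label{e:low}
\|Z_I^i(\phi)\|\le R_\tau q_\tau^i\qquad\text{for }\|\phi\|\le R_\tau,\quad i=1,2.
\end{equation}
The next proposition is the heart of the proof.

\begin{prop}\label{p:induction}
If $K$ is large enough, then for every $M\ge1$, every $\delta$ and every adic $I$ of length $\tau\ge\tau_\delta$, the map $Z_I$ is defined on $\cB_\tau$ and
\begin{equation}\label{e:claim}
\|Z_I\|\le3\varrho R_\tau\quad\text{on }\cB_\tau .
\end{equation}
When $\tau=\tau_\delta$, the same holds with $I$ replaced by any of its initial segments. For fixed $I$, the maps $Z_I$ converge uniformly on $\cB_\tau$ as $\delta\to0$.
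\end{prop}

\begin{proof}
Let first $\tau=\tau_\delta$, so that $\delta^2\le\tau<N\delta^2$. As long as $\|v\|\le2R_\tau$, \eqref{e:X} shows that $u=X_\delta+v$ satisfies $\|u\|\lesssim M\delta^{-1/2-\kappa/m}$. Since $|F(u)|\lesssim\delta^{-3/2}(1+\delta^{1/2}|u|)^m$, we get $\|F(u)\|\lesssim M^m\delta^{-3/2-\kappa}$, and also $\|\bar F(u)\|\lesssim M\delta^{-1/2-\kappa}$. For $K$ large, independently of $M$ and $\delta$, it follows that
\[
\tau\|F(u)\|\le R_\tau q_\tau,\qquad\tau\|\bar F(u)\|\le R_\tau q_\tau^2,\qquad\tau\|e_\delta\|\le\tau^{5/4-3\kappa}\le R_\tau q_\tau^3 .
\]
Thus $\|v(r)-P_{r-s}\phi\|\le3\varrho R_\tau$ for $(\zeta,\phi)\in\cB_\tau$, and $\|v\|$ never reaches $2R_\tau$ on $I$.

Assume now that \eqref{e:claim} holds for $\tau'=\tau/N$, and split $I$ into adic intervals $I_1,\dots,I_N$ of length $\tau'$. Let $\|\phi\|\le R_\tau$, and let $\zeta$ lie in the \emph{larger} disc $|\zeta|\le\varrho/q_{\tau'}$. The values of the solution at the successive endpoints are
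\begin{equation}\label{e:compose}
v_0=\phi,\qquad v_i=P_{\tau'}v_{i-1}+Z_{I_i}(\zeta,v_{i-1}).
\end{equation}
Since $R_\tau\le R_{\tau'}/4$ and $3N\varrho=\frac14$, all of them are well defined and $\|v_i\|\le R_{\tau'}/2$. Furthermore,
\[
\|Z_I(\zeta,\phi)\|\le3N\varrho R_{\tau'}=3\varrho N^{5/4}R_\tau .
\]
The disc $|\zeta|\le\varrho/q_\tau$ is smaller by the factor $N^{\kappa-1/2}\le\frac12$. By Cauchy's inequalities, for any holomorphic function bounded by $S$ on the larger disc, the Taylor terms of order at least three sum to at most
\begin{equation}\label{e:schwarz}
2N^{3\kappa-3/2}S\le\tfrac14N^{-5/4}S
\end{equation}
on the smaller one. Together with \eqref{e:low}, this gives $\|Z_I\|\le(\varrho+\varrho^2+\frac34\varrho)R_\tau$ on $\cB_\tau$, which proves \eqref{e:claim}.

For the convergence, we display the dependence on $\delta$ and set
\[
D_\tau=\max_{|I|=\tau}\ \limsup_{\delta,\delta'\to0}\ R_\tau^{-1}\sup_{\cB_\tau}\|Z_I^{(\delta)}-Z_I^{(\delta')}\|\le6\varrho .
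\]
By \eqref{e:claim} and Cauchy's inequality, $Z_{I_i}(\zeta,\cdot)$ is Lipschitz with constant $6\varrho=\frac1{2N}$ on the ball of radius $R_{\tau'}/2$. As $(1+\frac1{2N})^N\le2$, the recursion \eqref{e:compose} shows that, on the larger disc and for $\|\phi\|\le R_\tau$,
\[
\|Z_I^{(\delta)}-Z_I^{(\delta')}\|\le2N\big(D_{\tau'}+o(1)\big)R_{\tau'}=2N^{5/4}\big(D_{\tau'}+o(1)\big)R_\tau .
\]
The first two Taylor coefficients of this difference tend to $0$ by Assumption~\ref{a:det} and \eqref{e:bernstein}. So \eqref{e:schwarz} gives $D_\tau\le\frac12D_{\tau/N}$ for every $\tau$, and therefore $D_\tau=0$.
\end{proof}

We now return to $\zeta=1$. Let $\nu>0$ be given by $2\nu=\frac{m+1+2m\eta}4-\kappa$.

\begin{cor}\label{c:step}
For every $L\ge2$ there is an adic length $\sigma_L$ with the following property. If $I$ is adic of length $\tau\in[\tau_\delta,\sigma_L]$, then on the ball $\|\phi\|\le L\tau^{\eta/2}$ the map $Z_I(1,\cdot)$ is bounded by $\tau^\nu$ and Lipschitz with constant $\tau^\nu$. For fixed $I$ it converges uniformly there. If $\tau=\tau_\delta$, the bounds also hold for initial segments of $I$.
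\end{cor}

\begin{proof}
Take $M=2L\tau^{\eta/2+1/4}$. Then $R_\tau=2L\tau^{\eta/2}$ and $q_\tau\le R_\tau q_\tau=K(2L)^m\tau^{2\nu}$, which is less than $\varrho$ for small $\tau$. Since $Z_I(0,\phi)=0$, the Schwarz lemma turns \eqref{e:claim} into $\|Z_I(1,\phi)\|\le3R_\tau q_\tau$. Cauchy's inequality then gives the Lipschitz constant $6q_\tau$ on the ball of radius $R_\tau/2$. Both are at most $\tau^\nu$ for small $\tau$.
\end{proof}

\subsection{Convergence up to the explosion time}

Call a time $t\le T$ \emph{good} if $u_\delta$ exists on $[0,t]$ for all small $\delta$, converges in $\cC([0,t],\cC^\eta)$, and is $O(\delta^\eta)$ uniformly on $[0,t]\times\T^3$.

\begin{prop}\label{p:global}
If $0$ is good, then so is some positive time. Either $T$ is good, or the limit of $u_\delta$ is unbounded in $\cC^\eta$ on the interval of good times.
\end{prop}

\begin{proof}
By \eqref{e:X} we can work with $v_\delta=u_\delta-X_\delta$. Let $L\ge2$, and decrease $\sigma_L$ so that $C\sigma_L^\nu\le1$, where $C=2N/(1-N^{-\nu})$. Suppose that $s<T$ is a good multiple of $\sigma_L$ and that
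\begin{equation}\label{e:restart}
\limsup_{\delta\to0}\Big(\|v_\delta(s)\|_\eta+\tau_\delta^{-\eta/2}\|v_\delta(s)\|\Big)<L/2 .
\end{equation}
We claim that $w_\delta(t)=v_\delta(s+t)-P_tv_\delta(s)$ exists on $[0,\sigma_L]$ for small $\delta$ and converges uniformly. To lighten notations, let $s=0$.

We go from $0$ to $t\le\sigma_L$ in steps. For $t\le\tau_\delta$ there is a single step. Otherwise, let $\tau_*$ be the largest adic length not exceeding $t$. The first step is $[0,\tau_\delta]$. Next, for each adic length $\tau_\delta\le\tau<\tau_*$, we cross $[\tau,N\tau]$ in $N-1$ steps of length $\tau$. Finally, we cross $[\tau_*,t]$ by following the base $N$ expansion of $t$ down to $\tau_\delta$. This may leave an initial segment of an adic interval of length $\tau_\delta$, which we count as a step of that length. There are at most $2N$ steps of each length, and a step of length $\tau$ starting at $r$ has $\tau\le r\vee\tau_\delta$.

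By \eqref{e:restart}, $\|P_rv_\delta(0)\|\le\frac L2(r\vee\tau_\delta)^{\eta/2}$. So Corollary~\ref{c:step} applies to a step provided that $\|w_\delta\|\le1$ at its start, and the step then increases $\|w_\delta\|$ by at most $\tau^\nu$. By induction along the steps,
\begin{equation}\label{e:w}
\|w_\delta(t)\|\le C(t\vee\tau_\delta)^\nu\le1 .
\end{equation}
Fix now an adic length $\sigma\le\sigma_L$, and let $\tau_\delta<\sigma$. For $t\le\sigma$ we have $\|w_\delta(t)\|\le C\sigma^\nu$. Also, $P_tv_\delta(0)$ converges in the supremum norm, uniformly over $t\ge\sigma$, so that $\limsup\|v_\delta(\sigma)-v_{\delta'}(\sigma)\|\le2C\sigma^\nu$. For $t>\sigma$, the steps of length at least $\sigma$ are consecutive, start at $\sigma$, and belong to a finite family not depending on $\delta$. Their solution maps converge uniformly, and the product of their Lipschitz constants is at most $\exp(C\sigma_L^\nu)\le3$. The steps after them contribute at most $C\sigma^\nu$ to each solution. Hence
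\[
\limsup_{\delta,\delta'\to0}\ \sup_{t\le\sigma_L}\|w_\delta(t)-w_{\delta'}(t)\|\le8C\sigma^\nu,
\]
and the claim follows since $\sigma$ is arbitrary.

Thus $s+\sigma_L$ is good, and $v_\delta(s+\sigma_L)$ converges in the supremum norm. In particular, \eqref{e:restart} holds at time $s+\sigma_L$ as soon as the limit $v$ satisfies $\|v(s+\sigma_L)\|_\eta<L/2$. At time $0$ it holds for all large $L$. If $v$ is bounded in $\cC^\eta$ on the interval of good times, we take $L$ large and reach $T$ after finitely many iterations.
\end{proof}

\section{Convergence of the renormalised coefficients}\label{s:prob}

\subsection{Main statement}

\begin{prop}\label{p:prob}
Let $p\ge8$, $i\in\{1,2\}$ and $\lambda_n^\delta\to\lambda_n$. Uniformly over $\delta$ and over intervals $I$ of length $\tau\in[\delta^2,1]$,
\[
\big(\E[Z_I^i]_\tau^p\big)^{1/p}\lesssim\tau^{\frac{2i-1}4-\frac2p}.
\]
For fixed $I$, $Z_I^i$ converges in this norm to a limit determined by $\xi$ and $\lambda_0,\dots,\lambda_3$.
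\end{prop}

Let us first see that this implies the general theorem.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Take $p\geq 8$ with $p\kappa>3$, and set $Z_I^i=0$ when $\tau<\delta^2$. There are $T/\tau$ adic intervals of length $\tau$. Dominated convergence therefore shows that the family $(\tau^{\kappa-(2i-1)/4}Z_I^i)_{I,i}$, indexed by all adic intervals, converges in $L^p(\Omega;\ell^p)$. So every sequence $\delta\to0$ has a subsequence along which, almost surely, Assumption~\ref{a:det} holds for every $T$ and the convergence \eqref{e:data} takes place. Along it, Proposition~\ref{p:global} gives a limit $\Phi$ up to its explosion time, together with the bound $O(\delta^\eta)$.

Consider two such subsequences, possibly coming from different models with the same $\xi$, $\phi_0$ and $\lambda_0,\dots,\lambda_3$. Their coefficients $Z_I^i$ have the same limits. The sequence obtained by interlacing them thus satisfies the same assumptions, and the two limits $\Phi$ coincide. Both assertions of the theorem follow.
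\end{proof}

\subsection{Notations and preliminary bounds}

We turn to the proof of Proposition~\ref{p:prob}. By stationarity we take $I=[0,\tau]$, so that $U=X_\delta+\psi$ with $\psi(r)=P_r\phi$. Suprema over $\phi$ are over $\|\phi\|\le\tau^{-1/4}$. We write $|\cdot|_p$ for the norm of $L^p(\Omega)$ and $\nn{W}=\big|\sup_\phi\|W(\phi)\|\big|_p$. The bound $\|P_cg\|\lesssim c^{-3/2p}\|g\|_{L^p}$ gives, for $c\le1$,
\begin{equation}\label{e:supx}
\nn{P_cW}^p\lesssim c^{-3/2}\int_{\T^3}\E\sup_\phi|P_{c/2}W(x)|^p\,dx .
\end{equation}
Set $\Gamma(x)=\tau^{-1/2}+(\delta+d(x))^{-1}$, so that $1\le\Gamma\le2/\delta$. This function dominates $\|\phi\|^2$ and, up to a constant, $|G_\delta(t,x)|$. All of our power counting is contained in the inequality
\begin{equation}\label{e:power}
f_n^2\,\Gamma^n\lesssim\Gamma^3\qquad(0\le n\le m).
\end{equation}
We write $\sfE$ for expectations over auxiliary variables, independent of $\xi$. If $y$ is an isotropic Gaussian vector in $\R^3$ with any mean and with variance at least of order $\sigma$, where $\sigma\le2\tau$, then
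\begin{equation}\label{e:gauss}
\sfE\,\Gamma(y)^2\lesssim1/\sigma ,
\end{equation}
even with $\delta=0$ in the definition of $\Gamma$. Indeed, the periodised density of $y$ is $O(\sigma^{-3/2})$, and it suffices to distinguish whether or not $d(y)\le\sqrt\sigma$.

We now explain how to handle the supremum over $\phi$. Fix $x$ and times $0<r'<r<\tau$, and denote the three gaps by
\[
a=r',\qquad b=r-r',\qquad c=\tau-r .
\]
Run a Brownian motion with generator $\Delta$ from $x$. Let $y$ be its position after time $c/2$, and $y'$ its position after a further time $b$. From $y$ we run $j$ independent copies for time $r$, and from $y'$ we run $j'$ copies for time $a$. Their endpoints $w=(w_1,\dots,w_{j+j'})$ are called the leaves. With $z=(r,y)$ and $z'=(r',y')$, put
\begin{equation}\label{e:W}
W(\phi)=\sfE\Big[G_\delta(z-z')^\ell\,\Wick{X_\delta(z)^iX_\delta(z')^{i'}}\prod_l\phi(w_l)\Big].
\end{equation}
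Averaging over the leaves turns the product into $\psi(z)^j\psi(z')^{j'}$, up to a factor of order one due to the mass. Let $(\bar y,\bar y')$ be a copy of $(y,y')$, conditionally independent given $w$, and abbreviate
\[
\Gamma_1=\Gamma(y-\bar y),\qquad\Gamma_2=\Gamma(y'-\bar y'),\qquad\Gamma_0=(\delta+\sqrt b)^{-1}.
\]

\begin{lem}\label{l:leaves}
We have
\begin{equation}\label{e:leaves}
\Big|\sup_\phi|W(\phi)|\Big|_p\lesssim\sfE\Big(\sfE\big[\tau^{-(j+j')/2}\,\Gamma_0^{2\ell}\,\Gamma_1^{i}\,\Gamma_2^{i'}\,\big|\,w\big]^{1/2}\Big).
\end{equation}
Furthermore, uniformly over $w$,
\begin{equation}\label{e:bridge}
\sfE[\Gamma_1^2|w]\lesssim\frac\tau{rc},\qquad\sfE[\Gamma_2^2|w]\lesssim\frac\tau{ac},\qquad\sfE[\Gamma_1^2\Gamma_2^2|w]\lesssim\frac\tau{abc}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta(w)$ be the conditional expectation, given $w$, of $G_\delta(z-z')^\ell\,\Wick{X_\delta(z)^iX_\delta(z')^{i'}}$. Then
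\[
\sup_\phi|W(\phi)|\le\tau^{-(j+j')/4}\,\sfE|\Theta(w)| ,
\]
and $\phi$ has disappeared. The variable $\Theta(w)$ is a Wiener integral of order $i+i'$. By hypercontractivity, and since symmetrisation decreases $L^2$ norms, $|\Theta(w)|_p^2$ is bounded by a multiple of the squared norm of its unsymmetrised kernel. With $\bar z=(r,\bar y)$ and $\bar z'=(r',\bar y')$, this squared norm is
\begin{equation}\label{e:kernel}
\sfE\big[G_\delta(z-z')^\ell\,G_\delta(\bar z-\bar z')^\ell\,G_\delta(z-\bar z)^i\,G_\delta(z'-\bar z')^{i'}\,\big|\,w\big].
\end{equation}
So \eqref{e:leaves} follows from Minkowski's inequality and \eqref{e:G}.

Given $w$, the pair $(y,y')$ is Gaussian. The quadratic part of the exponent in its density is
\[
\frac{|y|^2}{2c}+\frac{|y-y'|^2}{4b}+\frac{j|y|^2}{4r}+\frac{j'|y'|^2}{4a}\lesssim\frac{|y|^2}c+\frac{|y-y'|^2}b+\frac{|y'|^2}a .
\]
The right hand side is the quadratic form of a Brownian bridge on $[0,\tau]$ observed at times $r$ and $r'$. Hence the variances of $y$, of $y'$, and of $y'$ given $y$ are at least of order $rc/\tau$, $ac/\tau$ and $ab/r$ respectively. We now fix $(\bar y,\bar y')$ and apply \eqref{e:gauss}. For the last bound we apply it twice, first to $y'$ given $y$.
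\end{proof}

\subsection{First order bounds}

We have $H_n(U;G_\delta(0))=\sum_j\binom nj\psi^j\,\Wick{X_\delta^{n-j}}$. Consider first a term of $Z_I^1$ with $j\ge1$. For fixed $r$, we use \eqref{e:supx} and Lemma~\ref{l:leaves} with $i=n-j$ and $\ell=i'=j'=0$. By \eqref{e:power},
\[
f_n^2\,\tau^{-j/2}\,\Gamma_1^{n-j}\le\tau^{-1/2}f_n^2\,\Gamma_1^{n-1}\lesssim\tau^{-1/2}\,\Gamma_1^2 .
\]
The norm $\nn{\cdot}$ of this term is thus bounded by a multiple of
\[
\int_0^\tau\tau^{1/4}(rc)^{-1/2}c^{-3/2p}\,dr\lesssim\tau^{\frac14-\frac3{2p}}.
\]

For $j=0$ there is no dependence on $\phi$, and we make use of the time integral. Let $Y_{s,t}=f_n\int_s^tP_{t-r}\Wick{X_\delta(r)^n}\,dr$ for $0\le s<t\le\tau$. By \eqref{e:G} and \eqref{e:power}, $f_n^2|G_\delta(r-\bar r,x)|^n\lesssim|r-\bar r|^{-1/2}\Gamma(x)^2$. So \eqref{e:gauss} gives
\begin{equation}\label{e:Y}
\E|Y_{s,t}(x)|^2\lesssim\int_s^t\!\!\int_s^t\frac{dr\,d\bar r}{|r-\bar r|^{1/2}(2t-r-\bar r)}\lesssim(t-s)^{1/2}.
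\end{equation}
With $\sigma_k=2^{-k}\tau$, we have $Y_{0,\tau}=\sum_{k\ge1}P_{\sigma_k}Y_{\tau-2\sigma_k,\tau-\sigma_k}$. Hypercontractivity and \eqref{e:supx} then yield
\[
\nn{Y_{0,\tau}}\lesssim\sum_{k\ge1}\sigma_k^{\frac14-\frac3{2p}}\lesssim\tau^{\frac14-\frac3{2p}}.
\]

\subsection{Second order bounds}

The product formula for Wick powers gives
\begin{equation}\label{e:product}
F'(U(z))F(U(z'))=\sum_{n,n',\ell}n\,\ell!\binom{n-1}\ell\binom{n'}\ell f_nf_{n'}\,G_\delta(z-z')^\ell\,\Wick{U(z)^{n-1-\ell}U(z')^{n'-\ell}},
\end{equation}
where Wick products of $U=X_\delta+\psi$ are expanded binomially, with $\psi$ treated as a constant. Let $D=n+n'-1-2\ell$ be the degree of the Wick product. We call a term \emph{divergent} if $\ell\ge2$ and $D\le1$. We expand the other terms, and let $j$ and $j'$ count the factors $\psi(z)$ and $\psi(z')$.

\subsubsection{Non-divergent terms with $\ell+j'\ge1$}

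For fixed $r$ and $r'$, \eqref{e:supx} reduces such a term to $f_nf_{n'}W$, with $W$ as in \eqref{e:W}, $i=n-1-\ell-j$ and $i'=n'-\ell-j'$. The integrand in \eqref{e:leaves}, multiplied by $f_n^2f_{n'}^2$, is at most
\[
f_n^2f_{n'}^2\,\Gamma_0^{2\ell}\,\Gamma_1^{n-1-\ell}\,\Gamma_2^{n'-\ell},
\]
and if $j'\ge1$ one factor $\Gamma_2$ may be replaced by $\tau^{-1/2}\le b^{-1/2}$. There are three cases.
\begin{itemize}
\item If $\ell=0$, then $j'\ge1$, and \eqref{e:power} gives the bound $b^{-1/2}\Gamma_1^2\Gamma_2^2$.
\item If $\ell=1$, then \eqref{e:power} gives $b^{-1}\Gamma_1\Gamma_2^2\le b^{-3/2}\Gamma_2^2+b^{-1/2}\Gamma_1^2\Gamma_2^2$.
\item If $\ell\ge2$, then $D\ge2$ and $f_n^2f_{n'}^2\lesssim\delta^{n+n'-6}=\delta^{2\ell-3}\delta^{D-2}$. This gives the bound $\Gamma_0^3(\Gamma_1\vee\Gamma_2)^2\le b^{-3/2}(\Gamma_1^2+\Gamma_2^2)$.
\end{itemize}
In each case, \eqref{e:bridge} bounds the conditional expectation by a multiple of $b^{-3/2}\tau/(ac)$. The contribution to $\nn{Z_I^2}$ is therefore at most of order
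\[
\tau^{1/2}\iint_{0<r'<r<\tau}a^{-1/2}\,b^{-3/4}\,c^{-\frac12-\frac3{2p}}\,dr'\,dr\lesssim\tau^{\frac34-\frac3{2p}}.
\]

\subsubsection{Terms with $\ell=j'=0$}

Here we first integrate over $z'$. This produces the Wick product of $\Wick{X_\delta(z)^{n-1-j}}$ with $Y_{0,r}(y)$, where $Y$ is defined with $n'$ in place of $n$. We argue as in Lemma~\ref{l:leaves}. In \eqref{e:kernel}, the last factor is replaced by a multiple of the covariance of $Y_{0,r}(y)$ and $Y_{0,r}(\bar y)$, which is $O(\tau^{1/2})$ by \eqref{e:Y}. Since $f_n^2\Gamma_1^{n-1}\lesssim\Gamma_1^2$, the contribution is at most of order
\[
\int_0^\tau\tau^{3/4}(rc)^{-1/2}c^{-3/2p}\,dr\lesssim\tau^{\frac34-\frac3{2p}}.
\]

\subsubsection{Divergent terms}

These have $(n,n')=(\ell+1,\ell)$, $(\ell+2,\ell)$ or $(\ell+1,\ell+1)$, and their Wick products are $1$, $U(z)$ and $U(z')$ respectively. Their coefficients in \eqref{e:product} are $(\ell+1)!$, $(\ell+2)!$ and $(\ell+1)(\ell+1)!$, which are exactly those in \eqref{e:counter}. Write $z-z'=(b,x)$ and $\Lambda(b,x)=f_nf_{n'}e^{-b}p_b(x)G_\delta(b,x)^\ell$. After subtracting its share of $\bar F(U(z))$, each such term contributes to the bracket in \eqref{e:coeff} a multiple of one of
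\begin{equation}\label{e:three}
-\int_{b>r}\Lambda,\qquad-U(z)\int_{b>r}\Lambda,\qquad-U(z)\int_{b>r}\Lambda+\int_{0<b<r}\Lambda\,\big(U(z')-U(z)\big),
\end{equation}
respectively. It remains to apply $P_c$ and to integrate over $r$.

In the first case, $|f_nf_{n'}|\lesssim\delta^{\ell-5/2}$ if $\ell\ge3$. So $|\Lambda|\lesssim b^{-5/4}p_b(x)$ by \eqref{e:G}, and this also holds for $\ell=2$. The contribution is of order $\int_0^\tau r^{-1/4}dr\lesssim\tau^{3/4}$.

In the other two cases, $|f_nf_{n'}|\lesssim\delta^{\ell-2}$, so that $|\Lambda|\lesssim e^{-b}b^{-1}p_b(x)$ and $\int_{b>r}|\Lambda|\lesssim1+|\log r|$. The field $P_{c/2}X$ has covariance $G(|t|+c,x)$. This is $O(c^{-1/2})$, with spatial gradient $O(c^{-1})$ and time derivative $O(c^{-3/2})$. With $|z-z'|=\sqrt b+|x|$, it follows that
\[
|P_{c/2}X(z)|_p\lesssim c^{-1/4},\qquad|P_{c/2}X(z')-P_{c/2}X(z)|_p\lesssim|z-z'|^{1/2}c^{-1/2}.
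\]
The same bounds hold for $X_\delta$ by Minkowski's inequality. We also have
\[
|\psi|\le\tau^{-1/4},\qquad|\psi(z')-\psi(z)|\lesssim\tau^{-1/4}r^{-1/2}|z-z'|\qquad(0<b<r).
\]
The second bound is trivial for $b\ge r/2$, and otherwise follows from the derivative bounds for the heat semigroup. By \eqref{e:supx}, the contribution of these terms is at most of order
\[
\int_0^\tau\Big((1+|\log r|)\,c^{-1/4}+\tau^{-1/4}+r^{1/4}c^{-1/2}\Big)c^{-3/2p}\,dr\lesssim\tau^{\frac34-\frac2p}.
\]
This completes the proof of the bounds in Proposition~\ref{p:prob}.

\subsection{Passage to the limit}

Fix $\tau$. Each integrand above was dominated by an integrable function not depending on $\delta$, since we may set $\delta=0$ in $\Gamma$ after using \eqref{e:power}.

A term with $n\ge4$ or $n'\ge4$ carries a positive power of $\delta$, while $G_\delta\to G$ almost everywhere. Its integrand in \eqref{e:kernel}, \eqref{e:Y} or \eqref{e:three} therefore tends to $0$ almost everywhere, and the term vanishes in the limit by dominated convergence.

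For $n,n'\le3$, the coefficients $f_n,f_{n'}$ converge, and \eqref{e:power} holds with $\delta=0$ in $\Gamma$. The scalar product of the kernels associated with $\delta$ and $\delta'$ is given by the same integral as in \eqref{e:kernel} or \eqref{e:Y}, with the covariance between $X_\delta$ and $X_{\delta'}$ joining barred to unbarred variables. By dominated convergence it has a limit as $\delta,\delta'\to0$, so the kernels are Cauchy in $L^2$. In \eqref{e:three}, $\Lambda$ converges pointwise, and $P_{c/2}X_\delta(z)\to P_{c/2}X(z)$ in $L^p(\Omega)$. Dominated convergence in the remaining variables (leaves, base point and times) gives convergence in $\nn{\cdot}$. The limits involve only $\xi$ and $\lambda_0,\dots,\lambda_3$, which concludes the proof of Proposition~\ref{p:prob}.\qed

\section{Identification of the limits}\label{s:limits}

\subsection{Matching the coefficients}

\begin{lem}\label{l:constants}
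There are constants $r_0$ and $c'$, and a universal constant $c_2>0$, such that
\[
G_\delta(0)=\frac{C_0}\delta+r_0+o(1),\quad J_2=c_2|\log\delta|+c'+o(1),\quad\delta^{\ell-2}J_\ell=C_\ell+O(\delta|\log\delta|)\quad(\ell\ge3).
\]
\end{lem}

\begin{proof}
Write $|z|=|t|^{1/2}+|x|$, $p(z)=\mathbf 1_{t>0}\,p_t(x)$ and $\cG(z)=\frac12\int_{|t|}^\infty p_s(x)\,ds$. The function $\cG$ is parabolically homogeneous of degree $-1$ and locally Lipschitz away from $0$. Since $\cG_1$ is a mollification of $\cG$, we have $\cG_1=\cG+O(|z|^{-2})$ at infinity. The difference $G-\cG$ is continuous on $\{|z|\le\frac34\}$. Hence, on $\mathcal O=\{|z|\le\frac12\}$, the difference between $G_\delta$ and $\cG_\delta(t,x)=\delta^{-1}\cG_1(t/\delta^2,x/\delta)$ is bounded and converges pointwise. This proves the first claim.

The part of $J_\ell$ coming from outside $\mathcal O$ converges by dominated convergence. On $\mathcal O$, we have $|e^{-t}G_\delta^\ell-\cG_\delta^\ell|\lesssim(\delta+|z|)^{1-\ell}$. The integral of this difference against $p$ converges if $\ell=2$, and it is $O(\delta^{3-\ell}|\log\delta|)$ if $\ell\ge3$. Finally,
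\[
\delta^{\ell-2}\int_{\mathcal O}p\,\cG_\delta^\ell=\int_{|z|\le1/(2\delta)}p\,\cG_1^\ell .
\]
For $\ell\ge3$ this is $C_\ell+O(\delta)$. For $\ell=2$, $p\,\cG^2$ is homogeneous of degree $-5$ and $p(\cG_1^2-\cG^2)$ is integrable at infinity. This gives the second claim with $c_2=\int_{1\le|z|\le e}p\,\cG^2$.
\end{proof}

Equations \eqref{e:phi3} and \eqref{e:phi4}, as well as the linear equation, are thus instances of \eqref{e:general} with convergent coefficients. By Theorem~\ref{t:general} they have limits, and these identify $\Phi$ in terms of $(\lambda_0,\lambda_1,\lambda_2,\lambda_3)$:
\begin{equation}\label{e:table}
\begin{array}{ll}
(0,c,0,0)&\text{the O.U.\ process with mass }c,\\
(r_0a-\mu,0,a,0)&\text{the member }\mu\text{ of the }\Phi^3_3(a)\text{ family},\\
(0,3ar_0-18a^2c'-\mu,0,a)\quad&\text{the member }\mu\text{ of the }\Phi^4_3(a)\text{ family}.
\end{array}
\end{equation}

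\begin{lem}\label{l:match}
Let $\partial_t\tilde u=\Delta\tilde u-\sum_{n\le m}g_nH_n(\tilde u;C_0)+\widehat\xi$ and $u_\delta(t,x)=\delta^{-1/2}\tilde u(t/\delta^2,x/\delta)$. Assume that $\delta^{-3/2}g_2\to\lambda_2$, that $g_n/\delta\to\lambda_n$ for $n\ge3$, and that $\delta^{-5/2}g_2g_3\log\delta\to0$. Then $u_\delta$ solves \eqref{e:general} with $e_\delta=0$, with $\lambda_n^\delta\to\lambda_n$ for $n\ge2$, and with
\begin{align*}
\lambda_1^\delta&=\delta^{-2}g_1-18c_2(g_3/\delta)^2|\log\delta|+\pi(\lambda_3,\dots,\lambda_m)+o(1),\\
\lambda_0^\delta&=\delta^{-5/2}\Big(g_0-\sum_{\ell\ge3}(\ell+1)!\,C_\ell\,g_\ell g_{\ell+1}\Big)+r_0\lambda_2+o(1),
\end{align*}
where $\pi$ is a fixed polynomial vanishing at the origin.
\end{lem}

\begin{proof}
Write $\delta G_\delta(0)=C_0+\delta r_\delta$, so that $r_\delta\to r_0$. Changing the variance of the Hermite polynomials, we find that the rescaled nonlinearity is $\sum_n\tilde g_n\delta^{(n-5)/2}H_n(u_\delta;G_\delta(0))$, where
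\[
\tilde g_n=\sum_{k\ge0}\frac{(n+2k)!}{n!\,k!}\Big(\frac{\delta r_\delta}2\Big)^kg_{n+2k}=g_n+\binom{n+2}2\delta r_\delta\,g_{n+2}+O(\delta^3).
\]
Hence $\lambda_n^\delta=\tilde g_n/\delta=g_n/\delta+O(\delta)$ for $n\ge3$, and $\lambda_2^\delta=\delta^{-3/2}g_2+O(\delta^{1/2})$. Furthermore, $\lambda_1^\delta=\delta^{-2}\tilde g_1-k_1$ and $\lambda_0^\delta=\delta^{-5/2}\tilde g_0-k_0$. It remains to insert Lemma~\ref{l:constants} into \eqref{e:counter}.
\end{proof}

\subsection{Weakly nonlinear regime}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $V_\theta'(h+x)=\sum_nb_nH_n(x;C_0)$ with $b_n=\langle V_\theta\rangle^{(n+1)}(h)/n!$, so we use Lemma~\ref{l:match} with $\tilde u=u-h$ and $g_n=\eps b_n$. Set $q(h)=b_0-\eps\sum_{\ell\ge3}(\ell+1)!\,C_\ell\,b_\ell b_{\ell+1}$. By \eqref{e:pitchfork},
\begin{equation}\label{e:b}
\begin{split}
q(h)&=\ha_3h^3+\ha_1'\theta h-\eps A+O\big(\theta^2+h^4+\eps|\theta|+\eps|h|\big),\\
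b_1&=3\ha_3h^2+\ha_1'\theta+O\big(\theta^2+|\theta h|+|h|^3\big),\qquad b_2=3\ha_3h+O\big(|\theta|+h^2\big),
\end{split}
\end{equation}
and $b_n=\ha_n+O(|\theta|+|h|)$ for $n\ge3$.

In the first part, $\delta=\eps$, $h=0$ and $\theta=O(\eps|\log\eps|)$. Thus $\lambda_n=\ha_n$ for $n\ge3$, and $\delta^{-3/2}g_2=O(\eps^{1/2}|\log\eps|)$, so $\lambda_2=0$. Since $A=0$, we have $q(0)=O(\eps^2\log^2\eps)$, so $\lambda_0=0$. The logarithms in $\lambda_1^\delta$ cancel by the choice of $\theta$, and $\lambda_1=\ha_1'\lambda+\pi(\ha_3,\dots,\ha_m)$. We conclude by Theorem~\ref{t:general} and \eqref{e:table}. The convergence holds on every time interval because the limit does not explode \cite{MW}.

In the other two parts, $\eps/\delta\le\delta^{1/8}$. Hence $\lambda_n=0$ for $n\ge3$ and, whenever the limits exist,
\[
\lambda_2=\lim\eps\delta^{-3/2}b_2,\qquad\lambda_1=\lim\eps\delta^{-2}b_1,\qquad\lambda_0=r_0\lambda_2+\lim\eps\delta^{-5/2}q(h).
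\]
In the second part, put $h=\eps^{\gamma/2}y$. By \eqref{e:b}, locally uniformly in $y$,
\[
\eps^{-3\gamma/2}q(h)\to Q(y),\qquad\eps^{-\gamma}b_1\to Q'(y),\qquad b_2=O(\eps^{\gamma/2}).
\]
As $Q$ changes sign at $y_0$, we can choose $y\to y_0$ such that $q(h)=0$. Then $\eps\delta^{-3/2}b_2=O(\eps^{(1-\gamma)/4})$, and $(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(0,Q'(y_0),0,0)$ as required. The explicit list follows by solving the cubic. In particular, for $\beta=\frac23$ the cubic has three simple real roots exactly when $\rho>\rho^*$, and at $\rho=\rho^*$ it equals $\ha_3(y+y_*)^2(y-2y_*)$.

In the third part, $-y_*$ is the double root of this last cubic, so \eqref{e:b} gives
\[
q(h)=-\ha_1'y_*\lambda\,\eps^{11/9}+O(\eps^{4/3}),\qquad b_1=O(\eps^{8/9}),\qquad b_2=-3\ha_3y_*\eps^{1/3}+O(\eps^{2/3}).
\]
For $\delta=\eps^{8/9}$, the prefactors of $q$, $b_1$ and $b_2$ above are $\eps^{-11/9}$, $\eps^{-7/9}$ and $\eps^{-1/3}$. Therefore $\lambda_2=-3\ha_3y_*$, $\lambda_1=0$ and $\lambda_0=r_0\lambda_2-\ha_1'y_*\lambda$. By \eqref{e:table}, this is the claim.
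\end{proof}

\subsection{Weak noise regime}

\begin{proof}[Proof of Theorem~\ref{t:noise}]
The Taylor polynomial of degree six of $x\mapsto V_\theta'(h+x)$ equals $\sum_nb_nH_n(x;\eps C_0)$, where now
\[
b_n=\sum_{k\,:\,n+2k\le6}\frac{(\eps C_0/2)^k}{n!\,k!}\,V_\theta^{(n+2k+1)}(h).
\]
We use Lemma~\ref{l:match} with $\tilde u=\eps^{-1/2}(u-h)$ and $g_n=\eps^{(n-1)/2}b_n$. Since $\eps\lesssim\delta$, the Taylor remainder adds to \eqref{e:general} a term $\mathcal R(u_\delta)$ with $|\mathcal R(u)|\lesssim\delta^4|u|^7$ for $|u|\le(\eps\delta)^{-1/2}$. Truncate $\mathcal R$ at $\pm\delta^{1/5}$, solve the resulting equation, and let $e_\delta$ be the truncated term evaluated along its solution (and $0$ after explosion). Theorem~\ref{t:general} applies with $m=6$ and $\kappa=\frac1{20}$, once the coefficients are known to converge. It bounds the solution by $O(\delta^\eta)$ up to time $T_L$. As $4+7\eta>\frac15$, the truncation is inactive up to that time with probability tending to one. So only the coefficients remain to be computed.

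Set $h_1=-(a_2'\theta_1+6a_4C_0)/(3a_3)$ and $h=h_1\eps+k$. At $k=0$, Taylor's formula gives, for some constants $\gamma_0$ and $\gamma_1$,
\begin{equation}\label{e:bnoise}
\begin{split}
b_0&=3C_0^2B\big(\eps^2+2\eps\vartheta/\theta_1\big)+\gamma_0\eps^3+O(\vartheta^2+\eps^4),\\
b_1&=a_1'\vartheta+\gamma_1\eps^2+O(\vartheta^2+\eps|\vartheta|+\eps^3),\qquad b_2=O(|\vartheta|+\eps^2).
\end{split}
\end{equation}
Indeed, the linear parts of $b_1$ and $b_2$ in $(\theta,h,\eps)$ are $a_1'\theta+3a_3C_0\eps$ and $a_2'\theta+3a_3h+6a_4C_0\eps$. The expansion of $b_0$ starts with the quadratic form
\[
\tfrac12a_0''\theta^2+a_1'\theta h+a_2'C_0\theta\eps+3a_3C_0h\eps+3a_4C_0^2\eps^2 .
\]

In the first part, we take $k=0$ and obtain
\[
\lambda_3=a_3,\qquad\lambda_2=0,\qquad\lambda_1=a_1'\lambda+\gamma_1+\pi(a_3,0,0,0),\qquad\lambda_0=\gamma_0-24C_3a_3a_4 .
\]
The limit is $\Phi^4_3(a_3)$ with force $-\lambda_0$. For even $V_\theta$ we have $h_1=b_0=a_4=0$, so the force vanishes. On a bounded time interval, a constant force is a Cameron--Martin shift of $\xi$, so the limit again does not explode.

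In the other two parts, $\delta\gtrsim\eps^{7/9}$. Hence $\lambda_n=0$ for $n\ge3$ and
\begin{equation}\label{e:lnoise}
\lambda_2=\lim\eps^{1/2}\delta^{-3/2}b_2,\qquad\lambda_1=\lim\delta^{-2}b_1,\qquad\lambda_0=r_0\lambda_2+\lim\eps^{-1/2}\delta^{-5/2}b_0 .
\end{equation}
Let $s=|\vartheta|^{1/2}\vee\eps^{2/3}$ and $k=O(s)$. We have $\partial_hb_2=3a_3+O(s)$, $\partial_hb_1=2b_2$ and $\partial_hb_0=b_1+O(\eps^3)$. Integrating from \eqref{e:bnoise}, we get
\[
b_0=S(k)+O(s^4),\qquad b_1=S'(k)+O(s^3),\qquad2b_2=S''(k)+O(s^2),
\]
where $S(k)=a_3k^3+a_1'\vartheta k+3C_0^2B(\eps^2+2\eps\vartheta/\theta_1)$.

The cubic $s^{-3}S(s\,\cdot)$ converges. Since $4|a_1'|^3\theta_2^3=27a_3(3C_0^2B)^2$, its limit has three simple real roots if $\varsigma>\theta_2$. Otherwise it has exactly one, with positive slope. Near each simple root, we choose $k$ such that $b_0=0$. For $\delta$ of order $s$, \eqref{e:lnoise} then gives $\lambda_2=\lambda_0=0$, while $\lambda_1$ is a positive multiple of the slope. This proves the second part.

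For the third part, we may assume $B>0$ by changing $u$ into $-u$. The local minimum of $S$ is at $k_*=(|a_1'|\vartheta/3a_3)^{1/2}$. Writing $\vartheta=\theta_2\eps^{4/3}(1+x)$, we have
\[
S(k_*)=3C_0^2B\eps^2\Big(1+\frac{2\theta_2}{\theta_1}\eps^{1/3}(1+x)-(1+x)^{3/2}\Big).
\]
By the choice of $\theta_3$, this is $O(\eps^{8/3})$ when $\omega=0$. There are thus constants $\alpha_1,\alpha_2>0$ such that, for $k=k_*+y$ with $y=o(s)$,
\begin{align*}
\eps^{-2/3}b_0&=(\alpha_1+o(1))y^2-(\alpha_2+o(1))\omega+O(\eps^2),\\
\eps^{-2/3}b_1&=(2\alpha_1+o(1))y+O(\eps^{4/3}),\qquad\eps^{-2/3}b_2\to\alpha_1 .
\end{align*}
If $\omega\eps^{-16/9}\to+\infty$, then $b_0$ vanishes at two points $y\sim\pm(\alpha_2\omega/\alpha_1)^{1/2}$. For $\delta=\eps^{1/3}\omega^{1/4}$ we have $\eps^{1/2}\delta^{-3/2}b_2=O(\eps^{2/3}\omega^{-3/8})\to0$, so that $\lambda_2=\lambda_0=0$ and $\lambda_1=\pm2\sqrt{\alpha_1\alpha_2}$. If $\omega\eps^{-16/9}\to\omega_0\in\R$, we take $y=0$ and $\delta=\eps^{7/9}$, and find $\lambda_2=\alpha_1$, $\lambda_1=0$ and $\lambda_0=r_0\alpha_1-\alpha_2\omega_0$. In both cases the claim follows from \eqref{e:table}. Multiplying $\delta$ by a factor with a positive limit only changes the constants.
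\end{proof}

\begin{thebibliography}{McK75}

\bibitem[Bai15]{Bai} I.~Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.} 31 (2015), 901--934.

\bibitem[BL18]{BL} A.~Brault and A.~Lejay. The non-linear sewing lemma I: weak formulation. arXiv:1810.11987.

\bibitem[CK26]{CK} Z.~Chen and S.~Kusuoka. Convergence to the dynamical $\Phi^4_3$ model under a vanishing quintic perturbation I: a paracontrolled approach. arXiv:2609.21552.

\bibitem[Dav08]{Dav} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008).

\bibitem[DPD03]{DPD} G.~Da~Prato and A.~Debussche. Strong solutions to the stochastic quantization equations. \emph{Ann. Probab.} 31 (2003), 1900--1916.

\bibitem[Duc21]{Duch} P.~Duch. Flow equation approach to singular stochastic PDEs. arXiv:2109.11380.

\bibitem[EX22]{EX} D.~Erhard and W.~Xu. Weak universality of dynamical $\Phi^4_3$: polynomial potential and general smoothing mechanism. \emph{Electron. J. Probab.} 27 (2022).

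\bibitem[FG19]{FG} M.~Furlan and M.~Gubinelli. Weak universality for a class of 3d stochastic reaction--diffusion models. \emph{Probab. Theory Related Fields} 173 (2019), 1099--1164.

\bibitem[GK85]{GK} K.~Gaw\c{e}dzki and A.~Kupiainen. Massless lattice $\varphi^4_4$ theory: rigorous control of a renormalizable asymptotically free model. \emph{Comm. Math. Phys.} 99 (1985), 197--252.

\bibitem[GT10]{GuT} M.~Gubinelli and S.~Tindel. Rough evolution equations. \emph{Ann. Probab.} 38 (2010), 1--75.

\bibitem[GT26]{GaT} S.~Gabriel and M.~Tempelmayr. Weak universality for stochastic reaction-diffusion models with long-range correlated noise. arXiv:2605.28677.

\bibitem[Hai14]{Hai14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014), 269--504.

\bibitem[HQ18]{HQ} M.~Hairer and J.~Quastel. A class of growth models rescaling to KPZ. \emph{Forum Math. Pi} 6 (2018), e3.

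\bibitem[HX18]{HX} M.~Hairer and W.~Xu. Large-scale behavior of three-dimensional continuous phase coexistence models. \emph{Comm. Pure Appl. Math.} 71 (2018), 688--746. Numbering refers to arXiv:1601.05138.

\bibitem[JP21]{JP} A.~Jagannath and N.~Perkowski. A simple construction of the dynamical $\Phi^4_3$ model. arXiv:2108.13335.

\bibitem[Kup16]{Kup} A.~Kupiainen. Renormalization group and stochastic PDEs. \emph{Ann. Henri Poincar\'e} 17 (2016), 497--535.

\bibitem[McK75]{McK} H.~P. McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem[MW17]{MW} J.-C. Mourrat and H.~Weber. The dynamic $\Phi^4_3$ model comes down from infinity. \emph{Comm. Math. Phys.} 356 (2017), 673--753.

\bibitem[Nua06]{Nua} D.~Nualart. \emph{The Malliavin calculus and related topics}. Second edition, Springer, 2006.

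\bibitem[SX18]{SX} H.~Shen and W.~Xu. Weak universality of dynamical $\Phi^4_3$: non-Gaussian noise. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018), 211--254.

\bibitem[ZZ23]{ZZ} R.~Zhu and X.~Zhu. Weak universality of the dynamical $\Phi^4_3$ model on the whole space. \emph{Potential Anal.} 58 (2023).

\end{thebibliography}

\end{document}
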